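\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}

\title{Equitable Partitions Determine the Structural Invariant Manifolds of Deep Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structural invariant manifold (SIM) confines the gradient flow of a model for every dataset and every loss. Zhao, Luo and Zhang showed that SIMs are unions of orbits of the model's gradient fields, and computed these orbits for generic two-layer networks without biases. We compute them for fully-connected networks of arbitrary depth and widths, at every parameter. The result holds for tanh, sigmoid, softplus, SiLU, Mish, erf and GELU, for every meromorphic activation with infinitely many poles, and for a residual set of entire activations. Either the output ignores the input along the whole orbit, and the orbit is a single curve, or the orbit is an explicit dense open part of an affine subspace read off from a signed equitable partition of the neurons. For two-layer networks without biases we treat every non-polynomial analytic activation. This settles the conjecture that all their SIMs are symmetry-induced: at width at least two, it holds exactly when $\sigma'(0)\ne0$.
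\end{abstract}

\noindent\textbf{Keywords:} deep neural network; training dynamics; structural invariant manifold; equitable partition; geometric control theory.

\noindent\textbf{AMS Subject Classification:} 68T07, 93B03, 93B27, 30D35.

\section{Introduction}

The architecture of a neural network restricts its training before any data are seen. Two identical neurons, for instance, stay identical whatever the network is asked to learn. Zhao, Luo and Zhang~\cite{ZLZ} formalized such restrictions as structural invariant manifolds (SIMs), and reduced their study to the orbits of the vector fields $\nabla_\theta F(\cdot)(x)$. They found all orbits of bias-free two-layer networks when the activation $\sigma$ is non-polynomial, $\sigma'(0)\neq0$, and $\sigma$ is either odd, or neither odd nor even with $\sigma(0)\ne0$. In these cases every SIM comes from a symmetry. They conjectured the same for all non-polynomial analytic $\sigma$, and left the classification for deep networks open.

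Three lines of work bear on the deep problem. The first constructs invariant sets, from symmetries~\cite{Simsek,Ziyin,Chen} or from partitions of the neurons. The work closest to ours is that of Joudaki et al.~\cite{Joudaki}, who proved that frozen units, and partitions with equal block row sums and equal block column sums, define invariant affine subspaces. Similar partitions occur for coupled cell systems~\cite{SGP} and graph fibrations~\cite{BVM}. The second line classifies conservation laws~\cite{MGP}, recently for GELU and SiLU networks with one hidden layer~\cite{Tran} and for deep polynomial networks~\cite{NM}. The third studies identifiability and linear independence in deep networks. Fefferman~\cite{Fefferman} used the accumulation of complex poles of tanh networks, a method developed in~\cite{VB} and applied to the rank of the Jacobian in~\cite{GT}. Generic activations are treated in~\cite{LZhang}.

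These results do not show that the known invariant sets are the only ones. A rank theorem for generic parameters does not suffice, since an unknown orbit could lie inside the exceptional set. We therefore prove linear independence along an arbitrary orbit, and use the gradient equations themselves to exclude cancellations. The outcome is:
\begin{center}\textbf{Cloning and freezing of neurons account for every orbit that sees the input.}\end{center}
Our contributions are the following.
\begin{itemize}
\item \textbf{Classification at Arbitrary Depth (Theorem~\ref{thm:main}):} We determine the orbit through every parameter of a fully-connected network, with no condition on the depth, the widths or the input dimension. The activation must have a property that we call separation.
\item \textbf{Separating Activations (Theorem~\ref{thm:sep}):} We prove this property for tanh, sigmoid, softplus, SiLU, Mish, erf and GELU, for meromorphic functions with infinitely many poles, and for Baire-generic entire functions.
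\item \textbf{All Two-Layer Networks (Theorem~\ref{thm:two}):} We remove the parity and nonvanishing assumptions from the two-layer theorem of~\cite{ZLZ}, and determine exactly when their conjecture is true (Corollary~\ref{cor:conj}).
\end{itemize}
The deep theorem does not cover every non-polynomial analytic activation, and it is false for $e^t$. Section~\ref{sec:disc} states what remains open.

\section{Preliminary}

\subsection{Problem setting}
Throughout, $\sigma:\R\to\R$ is real analytic and not a polynomial.

\begin{definition}[fully-connected network]
Let $L\ge2$ and let $n_0=d,n_1,\dots,n_{L-1},n_L=1$ be positive integers. Put $a^{(0)}=x\in\R^d$ and
\[
z^{(l)}=W^{(l)}a^{(l-1)}+b^{(l)}\quad(1\le l\le L),\qquad a^{(l)}=\sigma(z^{(l)})\quad(1\le l<L).
\]
The model is $F(\theta)(x)=z^{(L)}$, with $\theta=(W^{(l)},b^{(l)})_{l=1}^L\in\R^M$. Layers $1,\dots,L-1$ are hidden.
\end{definition}

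We omit the layer index when a neuron is named, and write $W_i$ for the row of weights entering neuron $i$. Let $\delta_i=\partial F/\partial z_i$ and $X_x=\nabla_\theta F(\cdot)(x)$. Regarding $X_x$ as a derivation, backpropagation reads
\begin{equation}\label{eq:bp}
X_xW_{ij}=\delta_i(x)a_j(x),\qquad X_xb_i=\delta_i(x),\qquad
\delta_j=\sigma'(z_j)\sum_iW_{ij}\delta_i,\qquad\delta^{(L)}=1 .
\end{equation}

\subsection{Orbit}
The orbit $O(\theta)$ is the set of points reached from $\theta$ by following finitely many of the fields $X_x$, forwards or backwards. A SIM is an immersed submanifold invariant under the gradient flow of $\sum_k\ell(F(\theta)(x_k),y_k)$ for every finite dataset and every analytic $\ell$. We use two known results.

\begin{theorem}[Hermann--Nagano~\cite{Nagano}]
Each orbit is a connected immersed analytic submanifold. Its tangent space at a point is the Lie closure there, that is, the set of values of the Lie algebra generated by the $X_x$.
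\end{theorem}

\begin{theorem}[{\cite[Section 3]{ZLZ}}]\label{thm:union}
An immersed submanifold is a SIM if and only if it is a union of orbits.
\end{theorem}

Given an orbit $O$, we write $f\equiv g$ for equality on $O\times\R^d$. Analytic functions on this connected manifold form an integral domain, and an identity that holds on an open subset holds everywhere. Since $X_x$ is tangent to $O$, it may be applied to identities on $O$.

\begin{definition}[active neuron, blind orbit]
A neuron $i$ is \textbf{active} on $O$ if $\delta_i\not\equiv0$. The orbit $O$ and its points are \textbf{blind} if $F(\theta)$ is a constant function for every $\theta\in O$.
\end{definition}

On a non-blind orbit every layer $l\ge1$ has an active neuron, since otherwise $\nabla_xF\equiv0$.

\begin{lemma}[blind orbits]\label{lem:blind}
A point $\theta$ is blind if and only if $X_x=X_0$ for all $x$ along the integral curve of $X_0$ through $\theta$. In that case this curve is $O(\theta)$.
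\end{lemma}
\begin{proof}
If $F(\cdot)(x)-F(\cdot)(0)$ vanishes on $O$, its gradient $X_x-X_0$ is both normal and tangent to $O$. Hence it is zero on $O$, and $O$ is the curve. Conversely, the condition makes the curve an orbit. On it $\nabla_{W^{(L)}}F=a^{(L-1)}$ does not depend on $x$, so neither does $F$.
\end{proof}

The next lemma is our means of excluding cancellations. The dot denotes the bilinear product.

\begin{lemma}[moving weights]\label{lem:move}
Let $u\in\C^{n_l}$ and $\rho\in\C^{n_{l-1}}$ be constant, with $\rho\cdot a^{(l-1)}\not\equiv0$. If $u\cdot W^{(l)}\rho$ is constant on $O$, then $u\cdot\delta^{(l)}\equiv0$.
\end{lemma}
\begin{proof}
By \eqref{eq:bp}, $0=X_x(u\cdot W^{(l)}\rho)=(u\cdot\delta^{(l)}(x))\,(\rho\cdot a^{(l-1)}(x))$ on $O$ for all $x$.
\end{proof}

\section{Patterns and Pattern-Induced SIMs}

This section describes the candidate orbits. The construction is that of~\cite[Theorem 2.1]{Joudaki}, extended by signs and shifts and combined with frozen neurons. Let
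\[
\Gamma=\{(\eps,\mu,\chi)\in\{\pm1\}\times\R\times\{\pm1\}:\sigma(\eps t+\mu)=\chi\sigma(t)\ \ \forall t\},\qquad
N=\{\kappa\in\R:\sigma(\kappa)\sigma'(\kappa)=0\}.
\]
Both sets are countable. For $\Gamma$, the translations in it form a proper closed subgroup of $\R$, and any two reflections differ by a translation.

\begin{definition}[pattern]
A \textbf{pattern} $P$ declares some neurons of each hidden layer \textbf{frozen}, and partitions the remaining ones into $m_l\ge1$ \textbf{classes}. A frozen neuron $i$ has a label $\kappa_i\in N$, and any other has a label $(\eps_i,\mu_i,\chi_i)\in\Gamma$. Each input, and the output, is a class by itself with label $(1,0,1)$. Thus $m_0=d$ and $m_L=1$.
\end{definition}

Below, $B$ and $C$ range over the classes of two consecutive layers, with $B$ in the lower one. Put
\[
\hat b_i=b_i+\sum_{j\text{ frozen}}W_{ij}\sigma(\kappa_j),\qquad V_{Cj}=\sum_{i\in C}\eps_iW_{ij}.
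\]

\begin{definition}[fitting a pattern]
The parameter $\theta$ \textbf{fits} $P$ if there are numbers $\bar W_{CB}$ and $\bar b_C$ such that:
\begin{enumerate}[label=(F\arabic*)]
\item for $i\in C$, $\ \sum_{j\in B}\chi_jW_{ij}=\eps_i\bar W_{CB}$ and $\hat b_i=\eps_i\bar b_C+\mu_i$;
\item for frozen $i$, $\ \sum_{j\in B}\chi_jW_{ij}=0$ and $\hat b_i=\kappa_i$;
\item $\chi_jV_{Cj}$ has the same value $V_{CB}$ for all $j\in B$, and $V_{Cj}=0$ if $j$ is frozen and $\sigma'(\kappa_j)\ne0$.
\end{enumerate}
\end{definition}

Summing over a block gives $|B|V_{CB}=|C|\bar W_{CB}$. Every $\theta$ fits the trivial pattern, in which no neuron is frozen, all classes are singletons and all labels are $(1,0,1)$.

For sigmoid and softplus, $\Gamma$ is trivial and $N$ is empty. Fitting a pattern then means that biases agree within classes, and that each block of weights has equal row sums and equal column sums.

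Let $E_{CB}\in\R^M$ have the entry $\eps_i\chi_j$ at $W_{ij}$ for $i\in C$, $j\in B$. Let $E_C$ have the entry $\eps_i$ at $b_i$, and $\eps_i\sigma(\kappa_j)$ at $W_{ij}$, for $i\in C$ and frozen $j$. All other entries are zero, so these vectors have disjoint supports. Their span $\cV_P$ has dimension
\begin{equation}\label{eq:dim}
\dim P:=\sum_{l=1}^Lm_l(m_{l-1}+1).
\end{equation}

\begin{proposition}[pattern-induced SIM]\label{prop:inv}
If $\theta$ fits $P$, then every point of $\theta+\cV_P$ fits $P$, and $\theta+\cV_P$ is a SIM with affine coordinates $(\bar W,\bar b)$.
\end{proposition}
\begin{proof}
Adding $E_{CB}$ preserves (F1)--(F3) and increases $\bar W_{CB}$ by $|B|$. Adding $E_C$ preserves them too, because $\sigma'(\kappa_j)\neq0$ forces $\sigma(\kappa_j)=0$. It increases $\bar b_C$ by $1+\sum_j\sigma(\kappa_j)^2$.

Define a reduced network by
\begin{equation}\label{eq:red}
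t_C=\sum_B\bar W_{CB}a_B+\bar b_C,\qquad a_B=\sigma(t_B),\qquad \delta_B=\sigma'(t_B)\sum_CV_{CB}\delta_C,
\end{equation}
where $a_B$ is a coordinate of $x$ in layer $0$ and $\delta_C=1$ in layer $L$. Use (F1) and (F2) going up the layers. Going down, use (F3) and $\sigma'(\eps t+\mu)=\eps\chi\sigma'(t)$. This gives
\begin{equation}\label{eq:sync}
z_i=\eps_it_C+\mu_i,\quad a_i=\chi_ia_C,\quad\delta_i=\eps_i\delta_C\quad(i\in C);\qquad z_i=\kappa_i,\quad\delta_i=0\quad(i\text{ frozen}).
\end{equation}
By \eqref{eq:bp},
\begin{equation}\label{eq:field}
X_x=\sum_{C,B}\delta_C(x)a_B(x)E_{CB}+\sum_C\delta_C(x)E_C\in\cV_P .
\end{equation}
So all the $X_x$ are tangent to $\theta+\cV_P$, which is therefore a union of orbits.
\end{proof}

\section{Orbits of Deep Neural Networks}

We now ask: \textbf{do patterns account for all non-blind orbits?} The answer is yes, and the proof has three steps.
\begin{enumerate}
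\item Establish a neuron independence property along an arbitrary orbit (Theorem~\ref{thm:sep}).
\item Attach a pattern to the orbit and compute the rank of its Lie closure (Propositions~\ref{prop:pattern} and~\ref{prop:rank}).
\item Show that the smaller orbits do not disconnect the resulting affine subspace (Lemma~\ref{lem:conn}).
\end{enumerate}

\subsection{Neuron independence}
For a connected open subset $U$ of an orbit, let $\cR_l=\cR_l(U)$ be the following ring of functions on $U\times\R^d$. It is generated by the analytic functions on $U$, the coordinates of $x$, and all $\sigma^{(k)}(z_j)$ with $k\ge0$ and $j$ in layers $1,\dots,l$. It is closed under partial derivatives, and $z_i\in\cR_{l-1}$ for $i$ in layer $l$.

\begin{definition}[separating activation]
We call $\sigma$ \textbf{separating} if, for every architecture, every non-blind orbit $O$ and every hidden layer $l$, the active neurons of that layer carry an equivalence relation, called being \textbf{linked}, with two properties.
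\begin{enumerate}[label=(S\arabic*)]
\item If $i$ and $j$ are linked, then $dz_i\wedge dz_j\equiv0$ on $O\times\R^d$, and $\delta_j\equiv\lambda\delta_i$ for a real constant $\lambda$. If moreover $z_j\equiv\alpha z_i+\mu$ with constants $\alpha,\mu$, then $\alpha=\lambda$.
\item If $i_1,\dots,i_p$ are active and pairwise unlinked, then $1$, $\sigma(z_{i_r})$, $\sigma'(z_{i_r})$, $1\le r\le p$, are linearly independent over $\cR_{l-1}(U)$ for every $U$.
\end{enumerate}
\end{definition}

By (S2), the preactivation of an active neuron depends on $x$.

\begin{theorem}[separating activations]\label{thm:sep}
The following activations are separating.
\begin{enumerate}
\item Every $\sigma$ that extends to a meromorphic function on $\C$ with infinitely many poles, and softplus $\log(1+e^t)$.
\item $\sigma(t)=t^q(\alpha\erf(\gamma t)+\beta)$, where $q\in\{0,1\}$ and $\alpha,\beta,\gamma$ are real with $\alpha\gamma\ne0$.
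\item Every $\sigma$ in a residual subset of the space of entire functions that are real on $\R$, with the topology of locally uniform convergence.
\end{enumerate}
\end{theorem}
\begin{proof}
The three parts are proved in Appendices~\ref{app:pole}, \ref{app:gauss} and~\ref{app:gen}.
\end{proof}

Part (i) includes tanh, sigmoid, SiLU and Mish. Part (ii) includes erf and GELU.

\subsection{Rank of Lie closure}
In this subsection $\sigma$ is separating and $O$ is a non-blind orbit.

\begin{proposition}[pattern of an orbit]\label{prop:pattern}
All points of $O$ fit one pattern $P$, whose frozen neurons are the inactive ones and whose classes are the classes of linked neurons. For $1\le l\le L$, the $\delta_C$ of layer $l$ are linearly independent over $\cR_{l-1}(U)$ for every $U$.
\end{proposition}
\begin{proof}
Choose a representative in each class $C$, and let $t_C,a_C,\delta_C$ be its $z,a,\delta$. By downward induction on $l$ we find labels for which \eqref{eq:sync} holds in layer $l$, and prove the independence of the $\delta_C$. Layer $L$ is trivial.

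Assume both statements in layer $l+1$, and denote its classes by $D$. For $j$ in layer $l$, \eqref{eq:bp} gives
\begin{equation}\label{eq:V}
\delta_j=\sigma'(z_j)\sum_DV_{Dj}\delta_D,\qquad X_xV_{Dj}=|D|\,\delta_D(x)a_j(x).
\end{equation}
In particular, $V_{Dj}\equiv0$ implies $a_j\equiv0$.

\textbf{Inactive neurons.} If $\delta_j\equiv0$, the independence of the $\delta_D$ gives $\sigma'(z_j)V_{Dj}\equiv0$ for all $D$. Either $\sigma'(z_j)\equiv0$, or all $V_{Dj}\equiv0$ and hence $\sigma(z_j)\equiv0$. In both cases $z_j$ is a constant $\kappa_j\in N$, and the second half of (F3) holds.

\textbf{Linked neurons.} Let $i$ be a representative and let $j$ be linked to $i$. By (S1) and the independence of the $\delta_D$,
\[
\sigma'(z_j)V_{Dj}\equiv\lambda\,\sigma'(z_i)V_{Di}\quad\text{for all }D .
\]
No factor here vanishes identically. So $\sigma'(z_j)/\sigma'(z_i)$ is a function of $\theta$ alone. As $dz_i\wedge dz_j\equiv0$, it is also, near a generic point, a function of $z_i$ alone. Since $z_i$ varies with $x$, the ratio is a constant $\nu\ne0$.

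Hence $V_{Dj}\equiv\chi V_{Di}$ with $\chi=\lambda/\nu$. Applying $X_x$ gives $\sigma(z_j)\equiv\chi\sigma(z_i)$. Differentiating this gives $\nu\,dz_j\equiv\chi\,dz_i$, so $z_j\equiv(\chi/\nu)z_i+\mu$ for a constant $\mu$. By (S1), $\chi/\nu=\lambda=\chi\nu$. Thus $\nu^2=1$ and
\[
\sigma(\lambda t+\mu)=\chi\sigma(t)\quad\text{for all }t,\qquad|\chi|=|\lambda| .
\]
Suppose $|\lambda|\neq1$. The Taylor coefficients of $\sigma$ at the fixed point of $t\mapsto\lambda t+\mu$ satisfy $c_n\lambda^n=\chi c_n$. Only $c_1$ can then be nonzero, which is impossible. So $(\lambda,\mu,\chi)\in\Gamma$, and we take this as the label of $j$. This proves \eqref{eq:sync} and the first half of (F3).

\textbf{Independence.} Let $\sum_Ce_C\delta_C=0$ with $e_C\in\cR_{l-1}$. By \eqref{eq:V} and the independence of the $\delta_D$ over $\cR_l$, we have $\sum_Ce_CV_{DC}\sigma'(t_C)=0$ for each $D$. By (S2), $e_CV_{DC}=0$, so $e_C=0$. This completes the induction.

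Finally, in every layer $z_i=\sum_B(\sum_{j\in B}\chi_jW_{ij})a_B+\hat b_i$. The functions $1$ and $a_B$ are linearly independent over the analytic functions on $O$. This is clear in layer $0$ and follows from (S2) in the others. Comparing coefficients in \eqref{eq:sync} gives (F1) and (F2).
\end{proof}

\begin{proposition}[rank of Lie closure]\label{prop:rank}
Let $P$ be the pattern of $O$ and let $\theta\in O$. Then $O$ is an open subset of $\theta+\cV_P$. Moreover, $\cV_P\subset\cV_Q$ for every pattern $Q$ that $\theta$ fits.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:inv}, $O\subset\theta+\cV_P$. For openness it suffices to show that the $X_x$ span $\cV_P$ at some point of $O$. Suppose they do not. Near a point where their span has maximal dimension, there is then a nonzero analytic map $v:U\to\cV_P$ orthogonal to all $X_x$. Put $v_{CB}=v\cdot E_{CB}$ and $v_C=v\cdot E_C$. By \eqref{eq:field},
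\[
\sum_C\delta_C\Big(\sum_Bv_{CB}a_B+v_C\Big)=0,
\]
where $C$ runs over the classes of all layers $1,\dots,L$.

Let $l$ be the highest layer containing a $C$ for which some $v_{CB}$ or $v_C$ is nonzero. By \eqref{eq:red}, the terms of lower layers add up to $\sum_B\delta_Bh_B$, with $B$ in layer $l-1$ and $h_B\in\cR_{l-2}$. For $l=1$ there are no such terms. Expand $\delta_B$ by \eqref{eq:red} and use the independence of the $\delta_C$ of layer $l$. For each such $C$ we get
\[
v_C+\sum_Bv_{CB}a_B+\sum_BV_{CB}h_B\,\sigma'(t_B)=0 .
\]
Now (S2) in layer $l-1$, or the independence of $1,x_1,\dots,x_d$ if $l=1$, gives $v_C=v_{CB}=0$. This contradicts the choice of $l$.

The last assertion follows from $O\subset\theta+\cV_Q$.
\end{proof}

\subsection{Orbits}

\begin{lemma}[connectivity]\label{lem:conn}
Let $\sigma$ be separating, let $\theta$ fit a pattern $P$, and put $A=\theta+\cV_P$. Let $A^\circ$ be the set of points of $A$ whose orbit is open in $A$. Then $A\setminus A^\circ$ lies in a countable union of submanifolds of $A$ of codimension at least $2$, and $A^\circ$ is a single orbit.
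\end{lemma}
\begin{proof}
Let $\theta'\in A\setminus A^\circ$. We use the reduced network \eqref{eq:red} of $P$.

\textbf{Case 1: $\theta'$ is not blind.} Let $Q$ be the pattern of $O(\theta')$. By Proposition~\ref{prop:rank}, $\dim Q<\dim P$. The identities \eqref{eq:sync} for $P$ hold on $O(\theta')$, so neurons frozen in $P$ are frozen in $Q$. Each class of $P$ is either inactive or, by (S2), contained in a class of $Q$.

Let $l$ be the lowest layer in which $Q$ has fewer classes than $P$. In layer $l-1$ the classes coincide, so $1$ and the $a_B$ are linearly independent over the analytic functions on $O(\theta')$. In layer $l$, either some $t_C\equiv\kappa$, or $t_{C'}\equiv\eps t_C+\mu$ for two distinct classes. Here $\kappa$ and $(\eps,\mu)$ belong to countable sets determined by $N$ and $\Gamma$. Comparing coefficients, $\theta'$ satisfies
\begin{equation}\label{eq:walls}
\bar W_{CB}=0\ \ \forall B,\quad\bar b_C=\kappa,\qquad\text{or}\qquad
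\bar W_{C'B}=\eps\bar W_{CB}\ \ \forall B,\quad\bar b_{C'}=\eps\bar b_C+\mu .
\end{equation}
Each alternative has codimension $m_{l-1}+1\ge2$.

\textbf{Case 2: $\theta'$ is blind.} By Lemma~\ref{lem:blind} and \eqref{eq:field}, all $\delta_C$ and $\delta_Ca_B$ are independent of $x$ at $\theta'$. Let $l\ge1$ be the first layer in which all $t_C$ are independent of $x$. Some $a_B$ of layer $l-1$ is nonconstant, so all $\delta_C$ of layer $l$ vanish. Let $k$ be the last layer in which all $\delta_C$ vanish. Then $l\le k<L$.

Choose classes $C$ in layer $l$ and $C'$ in layer $k$, and $\xi\in\Q^d$ with $a_B(\xi)\ne a_B(0)$ for some $B$ in layer $l-1$. Then $f_1=f_2=0$ at $\theta'$, where
\[
f_1=\sum_B\bar W_{CB}\big(a_B(\xi)-a_B(0)\big),
\]
and $f_2$ is either $t_{C'}(0)-\kappa$ for a zero $\kappa$ of $\sigma'$, or $\sum_D|D|\,\bar W_{DC'}\delta_D(0)$.

The weights $\bar W$ and the values $t(0)$ form analytic coordinates on $A$. In these coordinates, $f_1$ involves only weights of layers $\le l$ and values of layers $<l$. Likewise $f_2$ involves only weights of layers $>k$ and values of layers $\ge k$. The two sets of variables are disjoint, and both differentials are nonzero at $\theta'$. So $\theta'$ lies on one of countably many submanifolds of codimension $2$.

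The complement of a countable union of such submanifolds is dense. It is also path-connected, because almost every two-segment path between two of its points stays in it. Hence $A^\circ$ is connected. Being a disjoint union of open orbits, it is one orbit.
\end{proof}

We can now state the main result.

\begin{theorem}[orbits of deep neural networks]\label{thm:main}
Consider a fully-connected network of any depth and widths whose activation is separating, for example any activation in Theorem~\ref{thm:sep}. Let $\theta\in\R^M$.
\begin{enumerate}
\item If $\theta$ is blind, then $O(\theta)$ is the integral curve of $X_0$ through $\theta$.
\item Otherwise, let $P$ have the least dimension among the patterns that $\theta$ fits. Then $\cV_P$ does not depend on the choice of $P$, and
\[
O(\theta)=\{\theta'\in\theta+\cV_P:\ \theta'\text{ is not blind and fits no pattern $Q$ with }\dim Q<\dim P\}.
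\]
This set is open and dense in $\theta+\cV_P$, and its dimension is \eqref{eq:dim}.
\end{enumerate}
The SIMs are exactly the immersed submanifolds that are unions of these sets.
\end{theorem}
\begin{proof}
Part (i) is Lemma~\ref{lem:blind}. For (ii), Proposition~\ref{prop:rank} shows that $\cV_P$ is the space attached to the pattern of $O(\theta)$, and that $O(\theta)$ is open in $A=\theta+\cV_P$. By Lemma~\ref{lem:conn}, $O(\theta)=A^\circ$ and this set is dense.

Blind orbits are curves and $\dim A\geq4$, so they do not meet $A^\circ$. By Proposition~\ref{prop:rank}, the orbit of a non-blind $\theta'$ has the least dimension of a pattern that $\theta'$ fits. This gives the description of $A^\circ$. The last sentence is Theorem~\ref{thm:union}.
\end{proof}

\begin{corollary}[the open orbit]\label{cor:open}
For a separating activation there is exactly one open orbit, and it is dense. It contains every $\theta$ such that $F(\theta)$ is nonconstant and, in each hidden layer, the rows $W_i$ are nonzero and pairwise distinct up to sign. Every continuous conservation law on $\R^M$ is constant.
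\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:conn} to the trivial pattern. The stated conditions exclude blindness and \eqref{eq:walls}. A conservation law is constant on each orbit.
\end{proof}

\begin{example}[a small orbit without symmetry]
Take hidden widths $2$ and $3$. Give the two neurons of layer $1$ the same incoming weights and bias. Give the neurons of layer $2$ the rows
\[
(11,9),\qquad(12,8),\qquad(7,13),
\]
a common bias and a common outgoing weight. Let all entries of $\theta$ be nonzero.

The row sums are $20$ and the column sums are $30$. So $\theta$ fits a pattern with one class in each hidden layer, as in~\cite{Joudaki}. By Theorem~\ref{thm:main}, its orbit has dimension exactly $d+5$, while $M=2d+15$. Yet no nontrivial signed permutation of hidden neurons fixes $\theta$. Thus the symmetries of~\cite[Section 4]{ZLZ} cannot distinguish this orbit from the open one.
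\end{example}

\section{Orbits of Two-layer Neural Networks}

We turn to the bias-free model of~\cite[Section 5]{ZLZ},
\[
F(\theta)(x)=\sum_{i=1}^mc_i\sigma(w_i\cdot x),\qquad X_x=\big(\sigma(w_i\cdot x),\,c_i\sigma'(w_i\cdot x)x\big)_{i=1}^m ,
\]
with an arbitrary non-polynomial analytic $\sigma$. Its symmetry-induced SIMs are generated by the following linear subspaces, to each of which $X_x$ is tangent:
\begin{enumerate}[label=(\alph*)]
\item $(c_j,w_j)=(\chi c_i,\eps w_i)$, for $(\eps,0,\chi)\in\Gamma$;
\item $(c_i,w_i)=0$, if $\sigma(0)=0$;
\item $w_i=0$, if $\sigma'(0)=0$.
\end{enumerate}
Call $i$ frozen at $\theta$ if (b) or (c) holds for it. The \textbf{type} of $\theta$ consists of the frozen set and the relations (a) that hold among the other neurons. It is constant on orbits.

Let $\cV(\theta)$ be the space of vectors whose non-frozen blocks satisfy the same relations, and whose frozen blocks all equal $(s\sigma(0),0)$ for a common $s\in\R$. Then $\theta+\cV(\theta)$ is invariant.

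\begin{theorem}[orbits of all two-layer networks]\label{thm:two}
The orbit $O(\theta)$ consists of the points of $\theta+\cV(\theta)$ that have the type of $\theta$, with one proviso: if $d=1$ and $\sigma'(0)=0$, each $w_i$ must also keep its sign.
\end{theorem}
\begin{proof}
Let $i$ be non-frozen, and work on $O=O(\theta)$. If $w_i\equiv0$, then $\sigma'(0)\neq0$. Applying $X_x$ twice gives first $c_i\equiv0$ and then $\sigma(0)=0$, so $i$ is frozen. Hence $w_i\not\equiv0$. Then $c_i\not\equiv0$ too, since $X_xc_i=\sigma(w_i\cdot x)$.

Suppose that $w_j\equiv\eps w_i$ for non-frozen $i,j$ and a sign $\eps$. Applying $X_x$ gives $c_j\sigma'(\eps t)=\eps c_i\sigma'(t)$ for all $t$, so $c_j\equiv\chi c_i$ for a constant $\chi$. Applying $X_x$ again gives $\sigma(\eps t)=\chi\sigma(t)$, whence $\chi^2=1$. So $i$ and $j$ satisfy (a).

Choose one representative from each class of related non-frozen neurons. At a generic point of $O$ they satisfy $c_i\ne0$, $w_i\ne0$ and $w_i\ne\pm w_j$. There the functions $1$, $\sigma(w_i\cdot x)$ and $\sigma'(w_i\cdot x)x_k$ are linearly independent. This is the neuron independence lemma used in~\cite{ZLZ}, with a constant added, and we recall the argument.

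Restrict a relation $\alpha_0+\sum_i\big(\alpha_i\sigma(w_i\cdot x)+\sigma'(w_i\cdot x)\,v_i\cdot x\big)=0$ to a generic line $\R v$. The numbers $u_i=w_i\cdot v$ are nonzero and have distinct moduli. For the infinitely many $n\ge1$ with $\sigma^{(n)}(0)\ne0$, the Taylor coefficients give $\sum_i(\alpha_i+n\,v_i\cdot v/u_i)u_i^n=0$. Letting $n\to\infty$ shows that all coefficients vanish.

Thus the $X_x$ span $\cV(\theta)$ at a generic point of $O$, and $O$ is open in $\theta+\cV(\theta)$. The same holds for every point of $\theta+\cV(\theta)$ with the type of $\theta$. So $O$ is a connected component of the set of these points. This set is obtained by deleting finitely many affine subspaces. They have codimension $d+1$ for (a) and (b), and codimension $d$ for (c). Only (c) with $d=1$ disconnects, and it separates the signs of the $w_i$.
\end{proof}

\begin{corollary}[the conjecture of Zhao, Luo and Zhang]\label{cor:conj}
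The subspaces (a)--(c) generate all SIMs by unions, intersections and complements if and only if either $\sigma'(0)\ne0$, or $m=1$, $d\geq2$ and $\sigma(0)\ne0$.
\end{corollary}
\begin{proof}
In the stated cases $\theta+\cV(\theta)=\cV(\theta)$ and the proviso does not apply. The orbits are then exactly the types.

Now let $\sigma'(0)=0$. On the set where all $w_i=0$, the quantity $c_1$ is conserved if $\sigma(0)=0$, and $c_1-c_2$ is conserved if $m\ge2$. In either case there are infinitely many orbits, whereas (a)--(c) generate finitely many sets. In the remaining case $m=d=1$, the SIM $\{w_1>0\}$ is not generated.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Discrete training and curved SIMs}
By \eqref{eq:field}, the spaces $\theta+\cV_P$ are also invariant under gradient descent and stochastic gradient descent with any step size. Joudaki et al.~\cite{Joudaki} ask whether nonlinear invariant manifolds exist. For separating activations, Theorem~\ref{thm:main} answers this for the minimal data-independent ones: the closure of each non-blind orbit is affine. A curved SIM can therefore arise only as a union of flat orbits and blind curves.

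\subsection{Other activations}
The hypotheses of~\cite{ZLZ} do not suffice once biases are present. They allow $\sigma(t)=e^t$, for which \eqref{eq:bp} shows that $2b_j-\sum_iW_{ij}^2$ is conserved for each hidden neuron $j$. This contradicts the conclusion of Corollary~\ref{cor:open}.

It is natural to ask whether Theorem~\ref{thm:main} holds for every non-polynomial analytic $\sigma$ other than $\alpha e^{\beta t}$. We have neither proved nor disproved this. In particular, our deep result does not cover $\arctan$, $\sin$ or rational functions. Also, Lemma~\ref{lem:blind} describes the blind points by an analytic condition and not by a list of linear ones. This affects only parameters that represent a constant function.

\section{Conclusions}
For the activations of Theorem~\ref{thm:sep}, the only constraints that a fully-connected architecture places on a nonconstant network are the linear ones recorded by its smallest pattern. For bias-free two-layer networks the orbits are now known for every non-polynomial analytic activation. Extending the deep classification to that full class is the main remaining problem.

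\appendix
\section{Proofs}

Throughout, $O$ is a non-blind orbit and $U\subset O$ is connected and open. To prove (S2) we fix one relation
\begin{equation}\label{eq:rel}
e_0+\sum_r\big(e_r\sigma(z_{i_r})+e_r'\sigma'(z_{i_r})\big)=0,\qquad e_0,e_r,e_r'\in\cR_{l-1}(U),
\end{equation}
and show that its coefficients vanish.

\subsection{Proof of Theorem~\ref{thm:sep}(i)}\label{app:pole}

Here $i$ and $j$ are linked if $dz_i\wedge dz_j\equiv0$. The idea of following singularities that accumulate at those of the previous layer is Fefferman's~\cite{Fefferman}. We also let $\theta$ move in the orbit, which separates the singularities of unlinked neurons.

Complexify a chart of $U$ to a ball $\mathcal B$. Take it so small that the parameters, and the finitely many functions of $\theta$ occurring in \eqref{eq:rel}, are holomorphic on it. From now on $\cR_l$ has coefficients holomorphic on $\mathcal B$, and its elements are germs at a real base point. Continuation along a path in $\mathcal B\times\C^d$ preserves identities and non-identities between germs.

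\textbf{Windows.} A \emph{window of level $l$} is a branch of $\cR_l$ on a region with coordinates $(p,\tau)$. Here $p$ ranges over a complex ball, $\tau$ ranges over a punctured disc or its universal cover, and $\theta=\theta(p)$ is a submersion. We require that
\begin{equation}\label{eq:win}
a^{(l)}=\omega\,(\rho+o(1))\quad\text{as }\tau\to0,\qquad\text{with a constant }\rho\in\C^{n_l}\setminus\{0\},
\end{equation}
locally uniformly in $p$, and that the window is of one of two types.
\begin{itemize}
\item \emph{Pole type:} $\omega=\tau^{-q}$ with $q\geq1$, and all elements of $\cR_l$ are polynomials in $1/\tau$.
\item \emph{Logarithmic type}, used only for softplus: $\omega=\log\tau$, and all elements of $\cR_l$ are polynomials in $1/\tau$ and $\omega$.
\end{itemize}
In both types the coefficients are holomorphic in $(p,\tau)$, including at $\tau=0$. Setting $x_1=1/\tau$ and $p=(\theta,x_2,\dots,x_d)$ gives a window of level $0$.

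Let $\omega\to\infty$ in a narrow closed sector. In the logarithmic type, take the sector inside the open left half-plane, so that $\tau=e^\omega$ is exponentially small. Then each nonzero $e\in\cR_l$ has a leading term:
\begin{equation}\label{eq:lead}
e=\tau^{h}\omega^{k}(g(p)+o(1)),\qquad g\not\equiv0\text{ holomorphic}.
\end{equation}
Also $\bar\rho\cdot a^{(l)}=\omega(|\rho|^2+o(1))\neq0$. Since $a^{(l)}$ is real at real points, $\rho\cdot a^{(l)}\not\equiv0$.

\textbf{Singular hypersurfaces.} Take a window of level $l-1$ and an active neuron $i$ in layer $l$. For every $j$ in that layer,
\[
z_j=\omega(\lambda_j+o(1)),\qquad\lambda_j=W_j\cdot\rho .
\]
By Lemma~\ref{lem:move}, $\lambda_i$ is nonconstant. In particular $dz_i\not\equiv0$, so being linked is an equivalence relation on active neurons. By the open mapping theorem, we may choose $p_0$ with $\lambda_i(p_0)\notin\R$.

Choose singular points $s_n\to\infty$ of $\sigma$ whose directions converge. For softplus take $s_n=\pm(2n+1)\pi\sqrt{-1}$, with the sign that makes $\operatorname{Re}(s_n/\lambda_i(p_0))<0$. For small $\eta>0$ and large $n$, the discs $|\lambda_i(p_0)\omega-s_n|\le\eta|s_n|$ lie in a sector as above.

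Restrict $p$ to a small ball around $p_0$. By Rouch\'e's theorem, for large $n$ the function $z_i-s_n$ has exactly one zero $\omega_n(p)$ in the $n$th disc. This zero is simple and depends holomorphically on $p$. Let $\Delta_n$ be the connected hypersurface $\omega=\omega_n(p)$. By \eqref{eq:lead}:
\begin{quote}
$(*)$\quad A nonzero element of $\cR_{l-1}$ does not vanish identically on $\Delta_n$ when $n$ is large.
\end{quote}

\textbf{The next window.} Let $j$ be any neuron of layer $l$, active or not. If $dz_i\wedge dz_j\not\equiv0$, apply $(*)$ to a nonzero coefficient of this form. It shows that $z_j$ is nonconstant on $\Delta_n$ for large $n$. So we can fix $n$ and a generic point of $\Delta_n$ at which none of these $z_j$ is a singular point of $\sigma$. By $(*)$ we can also make finitely many prescribed nonzero elements of $\cR_{l-1}$ nonzero there.

Near this point use the coordinates $p$ and $\tilde\tau=z_i-s_n$. The ring $\cR_{l-1}$ is holomorphic there. A constant $z_j$ is real, and a nonconstant one takes singular values only on a proper analytic subset. So, after a small change of the path, layer $l$ also continues to the region $\tilde\tau\ne0$.

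If $dz_i\wedge dz_j\equiv0$, then $z_j$ is a holomorphic function of $\tilde\tau$ alone. For meromorphic $\sigma$, all $\sigma^{(k)}(z_j)$ are then meromorphic functions of $\tilde\tau$ alone. The same is true for softplus, except that $\sigma(z_j)$ is an integer multiple of $\log\tilde\tau$ plus a holomorphic function. The other neurons are regular, and $a_i$ is singular. The most singular term of $a^{(l)}$ therefore has a constant nonzero coefficient vector, and \eqref{eq:win} holds at level $l$.

Every hidden layer has an active neuron, so windows exist at all levels.

\textbf{Proof of (S2).} Suppose that $e_r$ or $e_r'$ is nonzero in \eqref{eq:rel}. Carry out the construction with $i=i_r$, choosing the point so that each of $e_r,e_r'$ is either the zero element or nonzero at the point. As $\tilde\tau\to0$, both $\sigma(z_i)$ and $\sigma'(z_i)/\sigma(z_i)$ tend to infinity. So the $r$th summand is unbounded, while all other terms are bounded. This is a contradiction. Hence all $e_r,e_r'$ vanish, and then so does $e_0$.

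\textbf{Proof of (S1).} Let $j$ be linked to $i$. Then $z_j$ is constant on each $\Delta_n$, and so is $z_j/z_i$. As $n\to\infty$ this ratio tends to $\lambda_j(p)/\lambda_i(p)$, which must therefore be a constant $\lambda$. Thus $(W_j-\lambda W_i)\cdot\rho\equiv0$, and Lemma~\ref{lem:move} gives $\delta_j\equiv\lambda\delta_i$. In particular $\lambda$ is real. If $z_j\equiv\alpha z_i+\mu$, the same limit gives $\alpha=\lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:sep}(ii)}\label{app:gauss}

Here $i$ and $j$ are linked if $z_j\equiv\pm z_i$. There are no poles, and we distinguish the layers by their growth. The factor $e^{-z^2/2}$ was suggested in~\cite{YN} as the analytic signature of a GELU neuron.

\textbf{Growth classes.} Write $M(r,f)=\max_{|y|=r}|f(y)|$, and $\exp_k$ for the $k$-fold exponential. Let $\cE_{-1}=\C$ and $\cE_0=\C[y]$. For $k\ge1$, let $\cE_k$ consist of the entire $f$ with $M(r,f)\le\exp_k(r^c)$ for some $c$ and all large $r$. These are differential rings. For $k\geq0$ we use two facts.
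\begin{enumerate}[label=(G\arabic*)]
\item If $g\in\cE_1$ and $f\in\cE_{k-1}$, then $g\circ f\in\cE_k$.
\item Let $f,g$ be entire, with $\log M(r,g)\ge r$ for large $r$. If $g\circ f$ lies in the fraction field of $\cE_k$, then $f\in\cE_{k-1}$.
\end{enumerate}
Fact (G1) is immediate, and (G2) is elementary for $k=0$. For $k\ge1$, first use the Nevanlinna estimates $T(r,h_1/h_2)\le T(r,h_1)+T(r,h_2)+O(1)$ and, for entire $h$, $T(r,h)\le\log^+M(r,h)\le3T(2r,h)$. They give $g\circ f\in\cE_k$. Then use P\'olya's inequality $M(r,g\circ f)\ge M(c_0M(r/2,f),g)$, valid with an absolute $c_0>0$ when $f(0)=0$, to which we reduce by a translation. See~\cite[Chapters 1 and 2]{Hayman}.

\textbf{Restriction to a line.} Let $I_0$ be the set of inputs, each being a class $C$ with its unit vector $\rho^C$. Inductively, let $I_l$ consist of the neurons $i$ of layer $l$ with $W_i\cdot\rho^B\not\equiv0$ for some class $B\subset I_{l-1}$. Partition $I_l$ into classes $C$ by the relation $z_j\equiv\eps_jz_C$, where $\eps_j=\pm1$ and $z_C$ is the preactivation of a representative. Put $\rho^C_j=\eps_j^{q+1}$ for $j\in C$, and $\rho_j^C=0$ otherwise.

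Consider the functions $W_i\cdot\rho^B$, $(W_j\pm W_i)\cdot\rho^B$, $z_j\pm z_i$, and the coefficients of \eqref{eq:rel}. Choose $(\theta,x_0)\in U\times\R^d$ at which those that are not identically zero are nonzero. Choose $v\in\R^d$ with $W_i\cdot v\ne0$ for $i\in I_1$. Restrict everything to $x=x_0+yv$, $y\in\C$. By (G1), $\cR_l$ restricts into $\cE_l$.

For a hidden layer $l$, let $\K$ be the fraction field of $\cE_{l-1}$. For the classes $C\subset I_l$ put $G_C=e^{-\gamma^2z_C^2}$ and $Y_C=\erf(\gamma z_C)$. We prove two statements by induction on $l$.
\begin{enumerate}[label=(\alph*)]
\item We have $z_i\in\cE_{l-2}$ for $i\notin I_l$. For distinct classes, neither $z_C^2$ nor $z_C^2-z_{C'}^2$ is in $\cE_{l-2}$.
\item The functions $1$ and $G_C$ are linearly independent over $\K$. The $Y_C$ are algebraically independent over $\K(G)$, the field generated by all $G_C$.
\end{enumerate}
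Statement (a) is clear for $l=1$.

\textbf{(a) implies (b).} By (G2), neither $G_C$ nor $G_C/G_{C'}$ lies in $\K$. Functions whose logarithmic derivatives lie in $\K$, and whose pairwise ratios do not, are linearly independent over $\K$: differentiate a shortest relation. This proves the first claim.

For the second, note that $Y_C'\in\K G_C$. Ostrowski's theorem~\cite{Ostrowski} says that if primitives of elements of a differential field with constants $\C$ are algebraically dependent over it, then a nontrivial constant linear combination of them lies in the field. Suppose, then, that $R=\sum_Cc_CY_C\in\K(G)$ with constants $c_C$ not all zero.

The function $R$ satisfies a linear differential equation over $\K$. An element of a Picard--Vessiot field with this property lies in the Picard--Vessiot ring~\cite[Corollary 1.38]{PS}, which here is $\K[G^{\pm1}]$. Write $R$ as a $\K$-linear combination of monomials in the $G_C$ that are pairwise non-proportional over $\K$ and include each $G_C$. Differentiate and compare coefficients. For a class with $c_C\ne0$ we obtain $Y_C-c\in\K G_C$ for some $c\in\C$. That is,
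\[
g(z_C)\in\K,\qquad g(t)=(\erf(\gamma t)-c)\,e^{\gamma^2t^2}.
\]
Along at least one real half-axis, $g$ grows like $e^{\gamma^2t^2}$. So (G2) gives $z_C\in\cE_{l-2}$, contrary to (a).

\textbf{From layer $l$ to layer $l+1$.} By (a) and (G1), for $i$ in layer $l+1$,
\begin{equation}\label{eq:aff}
z_i\in\alpha\sum_C(W_i\cdot\rho^C)\,z_C^q\,Y_C+\cE_{l-1}.
\end{equation}
So $z_i\in\cE_{l-1}$ if $i\notin I_{l+1}$. Otherwise $z_i$ has degree one in the $Y_C$. For distinct classes $D,D'\subset I_{l+1}$, both $z_D^2$ and $(z_D-z_{D'})(z_D+z_{D'})$ are products of two nonzero polynomials in the $Y_C$, at least one of degree one. By (b) they are not in $\K$. This is (a) for $l+1$.

\textbf{Conclusion.} We have $\rho^C\cdot a^{(l)}\in\alpha|C|z_C^qY_C+\cE_{l-1}$, so $\rho^C\cdot a^{(l)}\not\equiv0$. By Lemma~\ref{lem:move} and induction, each $I_l$ contains all active neurons of its layer, and in particular is nonempty.

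Suppose that $z_j\equiv\eps z_i$ for active $i,j$ in layer $l+1$. Then \eqref{eq:aff} and (b) give $(W_j-\eps W_i)\cdot\rho^C=0$ at $\theta$, hence on $O$ by the choice of $\theta$. In the first layer this identity is immediate. Lemma~\ref{lem:move} gives $\delta_j\equiv\eps\delta_i$, which proves (S1).

Finally, take the neurons $i_r$ of \eqref{eq:rel} as representatives. We have
\[
\sigma(z_C)=z_C^q(\alpha Y_C+\beta),\qquad\sigma'(z_C)=\tfrac{2\alpha\gamma}{\sqrt\pi}z_C^qG_C+q(\alpha Y_C+\beta).
\]
By (b), these functions and $1$ are linearly independent over $\K$. So the coefficients of \eqref{eq:rel} vanish on the line, and hence identically by the choice of $(\theta,x_0)$. This is (S2).\qed

\subsection{Proof of Theorem~\ref{thm:sep}(iii)}\label{app:gen}

We use a form of Le Gal's strong transcendence~\cite{LeGal,JKLS}. Say that $\sigma$ has property (T) if, for all distinct real $t_1,\dots,t_n$ and all $m\geq0$,
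\[
\operatorname{trdeg}_\Q\{t_r,\ \sigma^{(k)}(t_r):1\le r\le n,\ 0\le k\le m\}\ge n(m+1).
\]

\textbf{Property (T) is residual.} We recall the argument for our function space. A tuple that violates the bound lies on a real algebraic set $Z$, defined over $\Q$, of dimension less than $n(m+1)$. There are countably many such sets. Fix $Z$ and a compact set of $n$-tuples of distinct points. The $\sigma$ whose jets over this compact set avoid $Z$ form an open set.

This open set is dense. Let $f$ range over the polynomials of degree less than $n(m+1)$. By Hermite interpolation, $(t,f)\mapsto\big(t,((\sigma+f)^{(k)}(t_r))_{k,r}\big)$ is a diffeomorphism over the set of tuples of distinct points. The preimage of $Z$ has dimension less than $n(m+1)$, so its projection to the space of $f$ has measure zero. A countable intersection proves the claim.

\textbf{Algebraic independence.} Assume (T), and call $i,j$ linked if $z_j\equiv z_i$. Fix a generic $\theta\in U$ and a generic real line with coordinate $y$. Thus distinct preactivations remain distinct, those that depend on $x$ remain nonconstant, and the finitely many nonzero functions used below remain nonzero. Let $u_1,\dots,u_n$ be the distinct nonconstant preactivations of hidden neurons. We claim that all $\sigma^{(k)}(u_r)$ are algebraically independent over $\R(y)$.

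Otherwise, take a polynomial relation $\Pi=0$ of least order $m$, and then of least degree. Among the $u_r$ for which $\sigma^{(m)}(u_r)$ occurs in $\Pi$, let $u_1$ be one whose first appearance is in the highest layer. The partial derivative $\Pi_1$ of $\Pi$ with respect to $\sigma^{(m)}(u_1)$ is a nonzero function, by minimality. Choose a real $y$ at which $\Pi_1u_1'\ne0$ and the $u_r(y)$ are distinct.

Differentiate the relation $k\ge1$ times. The result involves derivatives of $\sigma$ of order at most $m+k$. It is linear in $\sigma^{(m+k)}(u_1)$, with coefficient $\Pi_1(u_1')^k$. Indeed, $u_r^{(k)}$ involves only derivatives of order at most $k$ at preactivations of lower layers. When $m=0$, the choice of $u_1$ ensures that $u_1$ is not one of these.

All other constants in these equations lie in one finitely generated field. So each further order raises the transcendence degree of the jets at the points $u_r(y)$, over that field, by at most $n-1$. For large $k$ this contradicts (T).

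\textbf{Conclusion.} We show by induction that the preactivation of an active neuron is nonconstant and differs from all preactivations of lower layers. In layer $1$ this follows from Lemma~\ref{lem:move}, and (S1) is immediate there.

Let $t$ be the preactivation of an active neuron in layer $l-1\geq1$. Let $\rho$ be the indicator vector of the neurons of that layer with $z_j\equiv t$. For active $i$ in layer $l$, the coefficient of $\sigma(t)$ in $z_i$ is $W_i\cdot\rho$, which is nonzero by Lemma~\ref{lem:move}. By induction, the preactivations of layers below $l$ do not involve $\sigma(t)$. The algebraic independence just proved completes the step.

Thus $\sigma(z_{i_r})$ and $\sigma'(z_{i_r})$ are algebraically independent over the restriction of $\cR_{l-1}$, which gives (S2). If $z_j\equiv z_i$, comparing coefficients of $\sigma(t)$ gives $(W_j-W_i)\cdot\rho\equiv0$. Then $\delta_j\equiv\delta_i$ by Lemma~\ref{lem:move}, which gives (S1).\qed

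\end{document}
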